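# Sharp Optimality Conditions and Closed-Form Solutions for Team MMSE Precoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Team minimum mean-square error (TMMSE) precoders are computed from a linear system of stationarity conditions. The main theorem of Miretti, Björnson, and Gesbert states that this system characterizes the optimum whenever the fading has finite fourth moment. We determine what is actually required. With at least three transmitters and independent fading coefficients that share a common law up to path loss, the characterization holds for every configuration of transmitter channel state information (CSIT) if and only if a logarithmic integral of the fading tail diverges. Gaussian fading meets this criterion. Log-normal fading does not, so the fourth-moment statement is false in general. For a broad class of configurations, including quantized sharing, delayed sharing, and sharing of local estimates over any directed graph, we prove the characterization under finite fading power alone. Finally, we identify all sharing graphs for which the optimal precoders are always rational functions of the channel estimates, and we give these precoders explicitly.

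## I. Introduction

Transmitters (TXs) that serve their users jointly can rarely afford to exchange all their channel measurements. Each TX then chooses its precoder without knowing what the others will do. The TMMSE method of Miretti, Björnson, and Gesbert [1] treats this situation as a quadratic team decision problem and reduces it to a linear system. This article studies when the reduction is valid and when the system can be solved in closed form.

### A. Optimality conditions under distributed CSIT

The linear system expresses *stationarity*: no TX can lower the mean-square error (MSE) on its own. It has been known since Radner [2] that some integrability is needed to pass from stationarity to global optimality. General sufficient conditions are given in [2], [3] and reviewed in [4], and they cover bounded fading.

For unbounded fading, [1, Theorem 3] asserts that a finite fourth moment makes the optimum the only stationary solution, whatever the CSIT. The method was later extended to user-centric clustering [5], per-TX power constraints [6], power control [7], uplink combining [8], and fronthaul delays [9]. These works build on the optimality conditions of [1], and their explicit solutions concern local, unidirectional, centralized, and delayed CSIT. We know of no work that determines the range of validity of the conditions.

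### B. Summary of contributions and related works

We prove three main results.

1. **A sharp tail criterion (Theorem 1).** Stationarity characterizes the optimum for every CSIT configuration if a logarithmic integral of the fading tail diverges. For at least three TXs and independent coefficients with a common law up to path loss, divergence is also necessary. In particular, [1, Theorem 3] is false as stated, even when all moments are finite. Its conclusion is true for Gaussian fading.
2. **No tail condition under layered CSIT (Theorem 2).** If the TXs receive nested descriptions of each local channel, finite fading power suffices. This removes the fourth-moment hypothesis from all the configurations solved in [1], and covers every sharing graph.
3. **All graphs with rational solutions (Theorem 3).** The optimal precoders are rational in the estimates for every fading law if and only if the following holds: whenever two TXs know each other's estimates, every TX knows both or neither. One recursion solves all such graphs, including those of [1, Theorems 4 and 5, Corollary 1].

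The Hilbert space formulation is Radner's [2], as adapted in [1]. The series behind our tail criterion is analogous to Carleman's criterion for Jacobi matrices [10], and logarithmic integrals are classical in weighted approximation [11].

The operators that appear in Theorem 3 have the form of the tensor model for Boolean–monotone–tensor independence [12]. For partial orders, our recursion for the optimal MSE parallels the transform equations for digraph convolutions in [13], [14]. These two constructions generally differ on non-transitive graphs [14]. Our proofs use no results from those works.

### C. Outline and notation

Section II gives the model. Section III treats the optimality conditions, and Section IV applies them to cell-free networks. The longer proofs are in the Appendix.

Vectors and matrices are boldface, whether random or not. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices. We write $\mathbf e_k$ for the $k$-th unit vector, $1\{\cdot\}$ for an indicator, and $L^2$ for square-integrable random quantities. Logarithms are in base 2, and $\log^+:=\max(\log,0)$. Identities between random quantities hold almost surely (a.s.).

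## II. System model and preliminaries

### A. Channel model and distributed precoding

We use the model of [1]. The TXs $l\in\mathcal L:=\{1,\dots,L\}$ have $N$ antennas each and serve $K$ single-antenna receivers. The channel $\mathbf H=[\mathbf H_1,\dots,\mathbf H_L]$ has independent blocks $\mathbf H_l\in\mathbb C^{K\times N}$ and finite power, $\mathsf E\|\mathbf H\|^2<\infty$.

TX $l$ observes $S_l$. A *CSIT configuration* is any joint law of $(\mathbf H,S_1,\dots,S_L)$ with the given channel marginal. It has *perfect local knowledge* if each $\mathbf H_l$ is a function of $S_l$.

Let $\mathcal T$ be the space of stacked precoders $\mathbf t=(\mathbf t_1,\dots,\mathbf t_L)$, where $\mathbf t_l\in\mathbb C^N$ is a square-integrable function of $S_l$. For a fixed receiver $k$ and $P>0$, the TMMSE problem is
$$
\underset{\mathbf t\in\mathcal T}{\text{minimize}}\quad \mathrm{MSE}(\mathbf t):=\mathsf E\left[\|\mathbf H\mathbf t-\mathbf e_k\|^2+P^{-1}\|\mathbf t\|^2\right].\tag{1}
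$$
User weights are absorbed into $\mathbf H$. By [1, Theorem 1], the rates $-\log\mathrm{MSE}$ of the $K$ receivers are simultaneously achievable with sum power $KP$.

### B. Stationary solutions

The precoders with finite MSE form the space $\mathcal D:=\{\mathbf t\in\mathcal T:\mathbf H\mathbf t\in L^2\}$. Let $\mathbf Q:=\mathbf H^{\mathsf H}\mathbf H+P^{-1}\mathbf I$, with $N\times N$ blocks $\mathbf Q_{l,j}$. As in [1], a precoder $\mathbf t\in\mathcal D$ is *stationary* if
$$
\mathsf E[\mathbf Q_{l,l}|S_l]\mathbf t_l+\sum_{j\ne l}\mathsf E[\mathbf Q_{l,j}\mathbf t_j|S_l]-\mathsf E[\mathbf H_l^{\mathsf H}\mathbf e_k|S_l]=\mathbf 0,\qquad\forall l\in\mathcal L.\tag{2}
$$
No fourth moment is needed to define these terms. Both $\mathbf H_l^{\mathsf H}\mathbf H\mathbf t$ and $\mathbf H_l^{\mathsf H}\mathbf H_j\mathbf t_j$, $j\neq l$, are integrable by the Cauchy–Schwarz inequality and independence. The left-hand side of (2) therefore equals
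$$
\mathbf z_l(\mathbf t):=\mathsf E[\mathbf H_l^{\mathsf H}(\mathbf H\mathbf t-\mathbf e_k)|S_l]+P^{-1}\mathbf t_l.\tag{3}
$$

**Definition 1.** The conditions (2) are *exact* if the optimal solution of (1) is the only stationary solution.

## III. Optimality conditions for team MMSE precoding

### A. The set of stationary solutions

Equip $\mathcal D$ with the inner product $\langle\mathbf t,\mathbf d\rangle:=\mathsf E[\mathbf d^{\mathsf H}\mathbf Q\mathbf t]$ and its norm $\|\cdot\|_Q$. Let $\mathcal D_0$ be the closure in $\mathcal D$ of the bounded precoders. Dominated convergence applied to $\mathbf d_l1\{\|\mathbf d_l\|\le n\}$ gives
$$
\mathbf d\in\mathcal T\ \text{ and }\ \mathbf H_l\mathbf d_l\in L^2\ \ \forall l\quad\Longrightarrow\quad\mathbf d\in\mathcal D_0.\tag{4}
$$

**Lemma 1.** *Problem (1) has a unique solution $\mathbf t^\star$, and $\mathrm{MSE}(\mathbf t^\star)=1-\mathsf E[\mathbf e_k^{\mathsf H}\mathbf H\mathbf t^\star]$. The stationary solutions form the affine space $\mathbf t^\star+\mathcal D_0^\perp$. Thus (2) is exact if and only if $\mathcal D_0=\mathcal D$. Otherwise, there are stationary solutions with arbitrarily large MSE.*

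*Proof.* Along a Cauchy sequence in $\mathcal D$, both $\mathbf t$ and $\mathbf H\mathbf t$ converge in $L^2$. An a.s. convergent subsequence shows that the second limit is $\mathbf H$ times the first. Hence $\mathcal D$ is a Hilbert space.

The Riesz theorem gives $\mathbf t^\star\in\mathcal D$ with $\langle\mathbf t^\star,\mathbf d\rangle=\mathsf E[(\mathbf H\mathbf d)^{\mathsf H}\mathbf e_k]$ for all $\mathbf d\in\mathcal D$. Consequently,
$$
\mathrm{MSE}(\mathbf t)=\|\mathbf t-\mathbf t^\star\|_Q^2+1-\|\mathbf t^\star\|_Q^2,\qquad \mathbf t\in\mathcal D,\tag{5}
$$
which proves the first sentence. For bounded $\mathbf d\in\mathcal T$, conditioning on $S_l$ gives
$$
\langle\mathbf t-\mathbf t^\star,\mathbf d\rangle=\sum_l\mathsf E[\mathbf d_l^{\mathsf H}\mathbf z_l(\mathbf t)].\tag{6}
$$
So all $\mathbf z_l(\mathbf t)$ vanish if and only if $\mathbf t-\mathbf t^\star\perp\mathcal D_0$. The last claim follows from (5). ∎

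The sufficiency proof in [1, Lemma 5] uses (6) for all $\mathbf d\in\mathcal T$. The difficulty is that $\sum_l\mathbf H_l\mathbf d_l$ can be square-integrable through cancellation while its summands are not. The expectation may then fail to split over the TXs.

### B. A sharp criterion for arbitrary CSIT

For a nonnegative $X\in L^2$ and $q\in\{0,2\}$, define
$$
\Lambda_q(X):=\int_1^\infty\log^+\!\left(\frac1{\mathsf E[X^q1\{X>x\}]}\right)\frac{dx}{x^2},
$$
with $\log^+(1/0)=\infty$.

**Theorem 1.**

*(i) If $\Lambda_2(\|\mathbf H\|)=\infty$, then (2) is exact for every CSIT configuration. If $\Lambda_0(\|\mathbf H\|)=\infty$, then it is exact for every configuration with perfect local knowledge.*

*(ii) Let $L\ge3$, with $N,K,P$ arbitrary. Let the entries of $\mathbf H$ be independent copies of a complex random variable $Z\in L^2$, multiplied by nonzero deterministic gains. Then*
$$
\begin{aligned}
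&\text{(2) is exact for every CSIT configuration}&&\iff\ \Lambda_2(|Z|)=\infty,\\
&\text{(2) is exact for every configuration with perfect local knowledge}&&\iff\ \Lambda_0(|Z|)=\infty.
\end{aligned}
$$

*Proof.* Sufficiency is proved in Appendix A, and necessity in Appendix B. ∎

The two criteria coincide if $\mathsf EX^p<\infty$ for some $p>2$. Indeed, for $x\ge1$, Hölder's inequality gives
$$
\mathsf P(X>x)\le\mathsf E[X^21\{X>x\}]\le(\mathsf EX^p)^{2/p}\,\mathsf P(X>x)^{1-2/p}.
$$

**Corollary 1.** *If $\mathsf Ee^{c\|\mathbf H\|}<\infty$ for some $c>0$, as for Rayleigh and Ricean fading, then (2) is exact for every CSIT configuration.*

*In the setting of Theorem 1(ii), let instead $|Z|$ be log-normal, or let $\mathsf P(|Z|>x)=e^{-x^\beta}$ with $0<\beta<1$. Then all moments of $\mathbf H$ are finite, but some configuration with perfect local knowledge has stationary solutions with arbitrarily large MSE.*

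*Proof.* In the first case, $\mathsf E[\|\mathbf H\|^21\{\|\mathbf H\|>x\}]=O(e^{-cx/2})$, so $\Lambda_2=\infty$. In the other cases, $-\log\mathsf P(|Z|>x)$ is $O(\log^2x)$ or $O(x^\beta)$, so $\Lambda_0<\infty$. Apply Theorem 1 and Lemma 1. ∎

These counterexamples satisfy the hypothesis $\mathsf E\|\mathbf Q\|^2<\infty$ of [1, Theorem 3]. They also satisfy the cell-free Assumptions 1 and 2 of [1], with $\hat{\mathbf H}_l=\mathbf H_l$.

**Remark 1 (two TXs).** The first equivalence in Theorem 1(ii) also holds for $L=2$ and $N\ge2$; see Appendix B. The second needs three TXs, because for $L=2$ perfect local knowledge always gives exactness.

To see this, let $\mathbf d\in\mathcal D$ and put $\mathbf d_l':=\mathbf d_l\min(1,n/\|\mathbf H_l\mathbf d_l\|)$. Then $\mathbf d'\in\mathcal D_0$ by (4). Projection onto a centered ball is odd and 1-Lipschitz, so $\|\mathbf H\mathbf d'\|\le\|\mathbf H\mathbf d\|$. Dominated convergence gives $\mathbf d'\to\mathbf d$ in $\mathcal D$ as $n\to\infty$.

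### C. Layered CSIT: finite power suffices

The counterexamples use side information that depends jointly on several local channels. In cell-free networks, each local channel is usually measured and reported separately, as in the following model.

**Assumption 1 (layered CSIT).** Each $\mathbf H_j$ has descriptions $\Theta_{j,0},\dots,\Theta_{j,m}$, where $\Theta_{j,0}$ takes finitely many values. The tuples $(\mathbf H_j,\Theta_{j,0},\dots,\Theta_{j,m})$ are independent over $j$. Moreover, $S_l=(S_{l,1},\dots,S_{l,L})$, and each $S_{l,j}$ is either

- a function of $\Theta_{j,0}$ (*level $0$*), or
- equal to $(\Theta_{j,0},\dots,\Theta_{j,b})$ for some $b\ge1$ (*level $b$*).

The level may depend arbitrarily on $(l,j)$. Taking $\Theta_{j,1}$ to be the local estimate covers sharing over any directed graph. Taking $\Theta_{j,0}$ to be the list of finite-rate messages computed from that estimate allows a different quantizer for each recipient. Taking $\Theta_{j,1}$ and $\Theta_{j,2}$ to be the outdated and current channel gives the model of [9].

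**Theorem 2.** *Under Assumption 1, the conditions (2) are exact for every fading law of finite power.*

*Proof.* See Appendix C. ∎

### D. Recovering the optimum in all cases

Even when (2) is not exact, truncation selects the optimal solution. This is an instance of monotone convergence of quadratic forms [15].

**Lemma 2.** *For any CSIT configuration, replace $\mathbf H$ in (3) by $\mathbf H1\{\|\mathbf H\|\le n\}$. The resulting system $\mathbf z_l=\mathbf 0$, $l\in\mathcal L$, has a unique solution $\mathbf t^{(n)}\in\mathcal T$, and $\mathbf t^{(n)}\to\mathbf t^\star$ in $L^2$.*

*Proof.* The proof of Lemma 1 applies to (3) without independence, and (4) gives $\mathcal D_0=\mathcal T$ for a bounded channel. So the unique solution is the minimizer of
$$
F_n(\mathbf t):=\mathsf E\left[1\{\|\mathbf H\|\le n\}\|\mathbf H\mathbf t-\mathbf e_k\|^2+P^{-1}\|\mathbf t\|^2\right].
$$
For $m\ge n$,
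$$
\mathrm{MSE}(\mathbf t^\star)\ge F_m(\mathbf t^{(m)})\ge F_n(\mathbf t^{(m)})\ge F_n(\mathbf t^{(n)})+P^{-1}\mathsf E\|\mathbf t^{(m)}-\mathbf t^{(n)}\|^2.
$$
The minima are thus increasing and bounded, and $\mathbf t^{(n)}$ converges in $L^2$ to some $\mathbf t\in\mathcal T$. Each $F_n$ is continuous, so $F_n(\mathbf t)\le\mathrm{MSE}(\mathbf t^\star)$. Letting $n\to\infty$ shows that $\mathbf t$ is optimal. ∎

## IV. Applications to cell-free massive MIMO

We adopt the estimation model of [1, Assumption 1] and allow any sharing graph.

**Assumption 2 (sharing graph).** We have $\mathbf H_l=\hat{\mathbf H}_l+\tilde{\mathbf H}_l$, where the $2L$ matrices $\hat{\mathbf H}_l,\tilde{\mathbf H}_l$ are independent and square-integrable, and $\mathsf E\tilde{\mathbf H}_l=\mathbf 0$. TX $l$ observes $S_l=(\hat{\mathbf H}_j)_{j\in\mathcal A_l}$, where $l\in\mathcal A_l\subseteq\mathcal L$.

Theorem 2 applies to this model. Define
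$$
\boldsymbol\Psi_l:=\mathsf E[\tilde{\mathbf H}_l^{\mathsf H}\tilde{\mathbf H}_l]+P^{-1}\mathbf I,\qquad\mathbf G_l:=\hat{\mathbf H}_l\boldsymbol\Psi_l^{-1}\hat{\mathbf H}_l^{\mathsf H}.
$$
Averaging (3) over the estimation errors shows that a bounded $\mathbf t\in\mathcal T$ is stationary, and hence optimal, if and only if
$$
\mathbf t_l=\boldsymbol\Psi_l^{-1}\hat{\mathbf H}_l^{\mathsf H}\,\mathsf E[\mathbf e_k-\hat{\mathbf H}\mathbf t\,|S_l],\qquad\forall l\in\mathcal L.\tag{7}
$$

### A. Closed-form precoders

Call $\mathcal O_j:=\{l:j\in\mathcal A_l\}$ the *audience* of $\hat{\mathbf H}_j$. Consider the condition
$$
i\in\mathcal A_j\ \text{ and }\ j\in\mathcal A_i\quad\Longrightarrow\quad\mathcal O_i=\mathcal O_j.\tag{8}
$$
It holds whenever no two TXs know each other's estimates, even if the graph has directed cycles. It also holds for every transitive graph, that is, when $j\in\mathcal A_l$ implies $\mathcal A_j\subseteq\mathcal A_l$. Examples include forwarding along trees, parallel radio stripes, disjoint clusters with full internal sharing, and stripes with a limited forwarding range.

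Under (8), mutual knowledge is the equivalence relation $\mathcal O_i=\mathcal O_j$. Call its classes *groups*. For $\mathcal B\subseteq\mathcal L$, we use the following notation:

- $\mathcal C$ ranges over the nonempty intersections of $\mathcal B$ with the groups;
- $\mathcal C(l)$ is the intersection containing $l\in\mathcal B$;
- $\mathcal B_{\mathcal C}$ is the set of TXs in $\mathcal B\setminus\mathcal C$ that know the estimates of $\mathcal C$.

Starting from $\boldsymbol\Gamma_\emptyset:=\mathbf I$, define $K\times K$ matrices by induction on $|\mathcal B|$:
$$
\begin{aligned}
\mathbf R_{\mathcal B,\mathcal C}&:=\Big(\boldsymbol\Gamma_{\mathcal B_{\mathcal C}}+\sum_{l\in\mathcal C}\mathbf G_l\Big)^{-1},\qquad
\mathbf V_{\mathcal B,\mathcal C}:=\mathbf R_{\mathcal B,\mathcal C}\,(\mathsf E\mathbf R_{\mathcal B,\mathcal C})^{-1},\\
\boldsymbol\Gamma_{\mathcal B}&:=\mathbf I+\sum_{\mathcal C}\Big((\mathsf E\mathbf R_{\mathcal B,\mathcal C})^{-1}-\boldsymbol\Gamma_{\mathcal B_{\mathcal C}}\Big),\\
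\mathbf X_{\mathcal B,l}&:=\mathbf V_{\mathcal B,\mathcal C(l)}+\sum_{\mathcal C:\ l\in\mathcal B_{\mathcal C}}\mathbf X_{\mathcal B_{\mathcal C},l}\,(\mathbf V_{\mathcal B,\mathcal C}-\mathbf I),\qquad l\in\mathcal B.
\end{aligned}\tag{9}
$$
The matrices $\boldsymbol\Gamma_{\mathcal B}$ and $\mathsf E\mathbf R_{\mathcal B,\mathcal C}$ depend only on channel statistics.

We call a precoder *rational* if each $\mathbf t_l$ is a.s. a rational function of the real and imaginary parts of $S_l$. The coefficients may depend on the statistics.

**Theorem 3.** *Let Assumption 2 hold.*

*(i) If (8) holds, the TMMSE precoder is bounded and rational, and is given by*
$$
\mathbf t_l^\star=\boldsymbol\Psi_l^{-1}\hat{\mathbf H}_l^{\mathsf H}\mathbf X_{\mathcal L,l}\boldsymbol\Gamma_{\mathcal L}^{-1}\mathbf e_k,\qquad
\mathrm{MSE}(\mathbf t^\star)=\mathbf e_k^{\mathsf H}\boldsymbol\Gamma_{\mathcal L}^{-1}\mathbf e_k.\tag{10}
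$$

*(ii) If (8) fails, then for every $N,K,P$ there is a channel with independent Gaussian or deterministic entries for which the TMMSE precoder is not rational.*

*Proof.* (i) We first check that (9) is well defined. If $\boldsymbol\Gamma_{\mathcal B_{\mathcal C}}\succeq\mathbf I$, then $\mathbf 0\prec\mathbf R_{\mathcal B,\mathcal C}\preceq\boldsymbol\Gamma_{\mathcal B_{\mathcal C}}^{-1}$, so $(\mathsf E\mathbf R_{\mathcal B,\mathcal C})^{-1}\succeq\boldsymbol\Gamma_{\mathcal B_{\mathcal C}}$. By induction, all inverses exist and $\boldsymbol\Gamma_{\mathcal B}\succeq\mathbf I$.

Each $\mathbf V_{\mathcal B,\mathcal C}$ is bounded and has mean $\mathbf I$. For $l\in\mathcal C$, we have
$$
\mathbf R_{\mathcal B,\mathcal C}\mathbf G_l\mathbf R_{\mathcal B,\mathcal C}\preceq\mathbf R_{\mathcal B,\mathcal C}\preceq\mathbf I,
$$
so $\hat{\mathbf H}_l^{\mathsf H}\mathbf V_{\mathcal B,\mathcal C}$ is bounded. By induction, $\hat{\mathbf H}_l^{\mathsf H}\mathbf X_{\mathcal B,l}$ is a bounded rational function of $S_l$.

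Now define $\mathbf X_\emptyset:=\mathbf I$ and
$$
\mathbf X_{\mathcal B}:=\mathbf I+\sum_{\mathcal C}\mathbf X_{\mathcal B_{\mathcal C}}(\mathbf V_{\mathcal B,\mathcal C}-\mathbf I).
$$
This matrix depends only on the estimates indexed by $\mathcal B$. The two factors in each summand depend on disjoint sets of estimates, so their expectations factorize, also conditionally on $S_l$. In particular, $\mathsf E\mathbf X_{\mathcal B}=\mathbf I$. We claim that
$$
\mathsf E[\mathbf X_{\mathcal B}|S_l]=\mathbf X_{\mathcal B,l}\quad(l\in\mathcal B),\qquad\quad
\mathbf X_{\mathcal B}+\sum_{l\in\mathcal B}\mathbf G_l\mathbf X_{\mathcal B,l}=\boldsymbol\Gamma_{\mathcal B}.\tag{11}
$$
Both identities hold for the empty set. Assume them for all proper subsets of $\mathcal B$. Given $S_l$, the summand indexed by $\mathcal C$ has the following conditional expectation.

- If $l\in\mathcal B_{\mathcal C}$, it is $\mathbf X_{\mathcal B_{\mathcal C},l}(\mathbf V_{\mathcal B,\mathcal C}-\mathbf I)$.
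- If $l\in\mathcal C$, it is $\mathbf V_{\mathcal B,\mathcal C}-\mathbf I$. Indeed, TX $l$ knows no estimate from $\mathcal B_{\mathcal C}$, since such knowledge would be mutual.
- Otherwise it is zero, since by (8) TX $l$ knows no estimate from $\mathcal C$.

Summing proves the first identity. By the induction hypothesis, the left-hand side of the second identity is
$$
\mathbf I+\sum_{\mathcal C}\Big[\boldsymbol\Gamma_{\mathcal B_{\mathcal C}}(\mathbf V_{\mathcal B,\mathcal C}-\mathbf I)+\sum_{l\in\mathcal C}\mathbf G_l\mathbf V_{\mathcal B,\mathcal C}\Big]
=\mathbf I+\sum_{\mathcal C}\Big[\mathbf R_{\mathcal B,\mathcal C}^{-1}\mathbf V_{\mathcal B,\mathcal C}-\boldsymbol\Gamma_{\mathcal B_{\mathcal C}}\Big]=\boldsymbol\Gamma_{\mathcal B}.
$$

For the precoder in (10), the second identity in (11) gives $\mathbf e_k-\hat{\mathbf H}\mathbf t^\star=\mathbf X_{\mathcal L}\boldsymbol\Gamma_{\mathcal L}^{-1}\mathbf e_k$. The first identity then gives (7), which proves optimality. The MSE formula follows from Lemma 1 and $\mathsf E\mathbf X_{\mathcal L}=\mathbf I$.

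(ii) There are TXs $i,j$ that know each other's estimates, and a third TX $a$ that knows $\hat{\mathbf H}_i$ but not $\hat{\mathbf H}_j$. Take
$$
\hat{\mathbf H}_l=\mathbf H_l=P^{-1/2}h_l\,\mathbf e_k\mathbf e_1^{\mathsf T},
$$
where $h_i,h_j\sim\mathcal{CN}(0,1)$ are independent, $h_a=1$, and all other $h_l$ vanish. Define
$$
\phi(x):=\int_0^\infty\frac{e^{-y}\,dy}{1+x+y},\qquad
r:=\frac1{(1+|h_i|^2+|h_j|^2)\,(1+\phi(|h_i|^2))}.
$$
Then
$$
\mathsf E[r|S_a]=\frac{\phi(|h_i|^2)}{1+\phi(|h_i|^2)},\qquad(1+|h_i|^2+|h_j|^2)\,r+\mathsf E[r|S_a]=1.
$$
The bounded precoder $\mathbf t_l:=P^{1/2}h_l^*\,\mathsf E[r|S_l]\,\mathbf e_1$ therefore has residual $\mathbf e_k-\mathbf H\mathbf t=r\mathbf e_k$. It satisfies (7) and is optimal.

Suppose that $\mathbf t_a$ is rational. By continuity, $\phi(|h|^2)$ is then rational in the real and imaginary parts of $h$. Restricting to a generic line through the origin shows that $\phi(s^2)$ is an even rational function of $s$. Hence $\phi$ is rational.

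Integration by parts gives $\phi(x)-\phi'(x)=1/(1+x)$. For rational $\phi$, every finite pole of $\phi-\phi'$ has order at least two. The right-hand side has a simple pole, a contradiction. ∎

**Remark 2 (size of the recursion).** For a transitive graph, (9) visits only $\mathcal L$ and, for each group, its audience with the group removed. At most $L$ matrix expectations are then needed. In general, if each estimate reaches at most $D$ other TXs, the recursion visits at most $1+L2^D$ sets.

### B. Asymptotic rates

At high power, the value of a one-way sharing graph reduces to a counting formula.

**Corollary 2.** *Let $N<K$, and let $\hat{\mathbf H}=\mathbf H$ have i.i.d. $\mathcal{CN}(0,1)$ entries. Suppose that no two TXs know each other's channels. Let $c_m$ count the sequences of $m$ distinct TXs in which every TX knows the channels of all its predecessors, with $c_0=1$. Then*
$$
\lim_{P\to\infty}-\log\mathrm{MSE}(\mathbf t^\star)=\log\sum_{m=0}^Lc_m\Big(\frac N{K-N}\Big)^m.
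$$

*Proof.* All groups are singletons. By unitary invariance and induction, $\mathsf E\mathbf R_{\mathcal B,\{l\}}$ and $\boldsymbol\Gamma_{\mathcal B}$ are multiples of $\mathbf I$. The matrix $\mathbf G_l=P\mathbf H_l\mathbf H_l^{\mathsf H}$ has $K-N$ zero eigenvalues, and its other eigenvalues diverge a.s.

Suppose inductively that $\boldsymbol\Gamma_{\mathcal B_{\{l\}}}\to\gamma_{\mathcal B_{\{l\}}}\mathbf I$. Taking traces and using bounded convergence gives $\mathsf E\mathbf R_{\mathcal B,\{l\}}\to\frac{K-N}{K}\gamma_{\mathcal B_{\{l\}}}^{-1}\mathbf I$. By (9), $\boldsymbol\Gamma_{\mathcal B}\to\gamma_{\mathcal B}\mathbf I$, where
$$
\gamma_{\mathcal B}=1+\frac N{K-N}\sum_{l\in\mathcal B}\gamma_{\mathcal B_{\{l\}}}.
$$
Expanding this recursion counts the stated sequences. ∎

A unidirectional stripe has $c_m=\binom Lm$, which recovers the limit $L\log\frac K{K-N}$ of [1, Lemma 3]. If each estimate is forwarded for only $w<L$ hops, the limit is
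$$
w\log\frac K{K-N}+\log\Big(1+\frac{(L-w)N}{K-N}\Big).
$$

## V. Concluding remarks

The fourth moment is not what governs the TMMSE optimality conditions. Under arbitrary CSIT, the threshold is a logarithmic integral, and it lies essentially at exponential tails. Under layered CSIT, finite power suffices, so the closed-form precoders of [1] are optimal for every fading law of finite power.

Some cases remain open. For two single-antenna TXs without perfect local knowledge, we have proved only the sufficiency of the tail criterion. We also do not know whether the nesting in Assumption 1 can be dropped while keeping independence across channels. Finally, Theorem 3(ii) excludes rational formulas, but not representations by special functions.

## Appendix

### A. Proof of Theorem 1: sufficiency

We first express the integral as a series.

**Lemma 3.** *For $\delta>0$ and $n\ge1$, let*
$$
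x_n:=\inf\{x\ge1:\ \mathsf E[X^q1\{X>x\}]\le2^{-\delta n}\}.
$$
*Then $\sum_n1/x_n=\infty$ if and only if $\Lambda_q(X)=\infty$.*

*Proof.* Let $\psi(x)$ be the logarithmic factor in $\Lambda_q(X)$. It is nondecreasing, right-continuous, and tends to infinity. For $x\ge1$, we therefore have $x\ge x_n$ if and only if $\psi(x)\ge\delta n$. Hence
$$
\sum_n\frac1{x_n}=\sum_n\int_{x_n}^\infty\frac{dx}{x^2}=\int_1^\infty\Big\lfloor\frac{\psi(x)}\delta\Big\rfloor\frac{dx}{x^2}.\qquad∎
$$

Put $\eta:=\|\mathbf H\|$ and suppose that $\Lambda_q(\eta)=\infty$. If $q=0$, assume perfect local knowledge. Take $x_n$ from Lemma 3 with $X=\eta$ and $\delta=4$. Then
$$
\zeta:=\sum_{n\ge1}2^n\eta^{q/2}1\{\eta>x_n\}
$$
has $L^2$ norm at most $\sum_{n\ge1}2^n4^{-n}=1$.

Fix $\mathbf d\in\mathcal D$. By Lemma 1, it suffices to show that $\mathbf d\in\mathcal D_0$. We do so by averaging truncations of $\mathbf d$ over many scales.

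Let $M_l:=\|\mathbf d_l\|$ if $q=2$, and $M_l:=\|\mathbf H_l\mathbf d_l\|$ if $q=0$. Let $M:=\max_lM_l$. In both cases $M_l$ is a function of $S_l$, and
$$
\|\mathbf H_l\mathbf d_l\|\le\eta^{q/2}M_l,\qquad M\le\eta^{1-q/2}\|\mathbf d\|.
$$
Define $\mathbf d_l^{(n)}:=\mathbf d_l1\{M_l\le2^n\}$. Then $\mathbf d^{(n)}\in\mathcal D_0$ by (4), and $\mathbf d^{(n)}=\mathbf d$ on $\{M\le2^n\}$. The vector $\mathbf u_n:=1\{M>2^n\}\mathbf H\mathbf d^{(n)}$ satisfies
$$
\|\mathbf u_n\|\le L2^n\eta^{q/2}1\{M>2^n\}.
$$
Use $1/x_n\le1$ when $x_n<\eta$, and $1/x_n\le1/\eta$ otherwise. On $\{\eta>0\}$, this gives
$$
\sum_n\frac{\|\mathbf u_n\|}{x_n}\le L\zeta+L\eta^{q/2-1}\sum_{n:\,2^n<M}2^n\le L(\zeta+2\|\mathbf d\|).\tag{12}
$$
On $\{\eta=0\}$, the left-hand side vanishes.

Now define
$$
w_m:=\sum_{n\le m}\frac1{x_n},\qquad
\bar{\mathbf d}^{(m)}:=\frac1{w_m}\sum_{n\le m}\frac{\mathbf d^{(n)}}{x_n}\in\mathcal D_0,\qquad
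\chi_m:=\frac1{w_m}\sum_{n\le m}\frac{1\{M>2^n\}}{x_n}.
$$
By Lemma 3, $w_m\to\infty$. Thus $0\le\chi_m\le1$ and $\chi_m\to0$ a.s. Using (12),
$$
\|\bar{\mathbf d}^{(m)}-\mathbf d\|\le\chi_m\|\mathbf d\|,\qquad
\|\mathbf H(\bar{\mathbf d}^{(m)}-\mathbf d)\|\le\chi_m\|\mathbf H\mathbf d\|+\frac{L(\zeta+2\|\mathbf d\|)}{w_m}.
$$
Both right-hand sides tend to zero in $L^2$. Hence $\mathbf d\in\mathcal D_0$, which proves (i).

In the setting of (ii), there is a constant $\kappa$ such that $\eta$ is at most $\kappa$ times the largest modulus of the $LKN$ copies of $Z$. Therefore
$$
\mathsf E[\eta^q1\{\eta>x\}]\le LKN\kappa^q\,\mathsf E[|Z|^q1\{|Z|>x/\kappa\}].
$$
So $\Lambda_q(|Z|)=\infty$ implies $\Lambda_q(\eta)=\infty$, and (i) applies. ∎

### B. Proof of Theorem 1: necessity

Suppose that $\Lambda_q(|Z|)<\infty$. We construct a configuration with $\mathcal D_0\ne\mathcal D$, which has perfect local knowledge if $q=0$. In it, three TXs cancel each other along an infinite chain of rare events, with an amplitude that at least doubles at each step.

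Put $s:=2q$. Below, $C$ denotes finite constants that do not depend on $n$ or on the precoder.

**Step 1: auxiliary variables.** Take $x_n$ from Lemma 3 with $X=|Z|$ and $\delta=1/3$. Let $y_n:=\min(x_n,n^2)$. Then $x_n$ is nondecreasing and $\sum_n1/y_n<\infty$. Moreover,
$$
\theta_n:=\mathsf E[|Z|^q1\{|Z|\ge x_n\}]\ge2^{-n/3}/C.\tag{13}
$$
When $x_n>1$, this follows by letting $x\uparrow x_n$ in the definition of $x_n$. For the finitely many other indices, $\theta_n>0$ because $Z$ is unbounded.

Let $\mu$ be the law of $Z$, and let $\nu:=\mu^{\otimes LKN}$. Write $\mathbf Z$ for the channel matrix with the deterministic gains removed. Its law must be $\nu$.

Let $\xi=(\xi_0,\xi_1,\dots)$ have independent components, distributed as follows.

- The matrix $\xi_0$ has law $\nu$ conditioned on a bounded set of positive probability.
- For $n\ge1$, the scalar $\xi_n$ has density $|z|^q1\{|z|\ge x_n\}/\theta_n$ with respect to $\mu$.

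For a small $\varepsilon>0$, define
$$
U_n:=2^n\prod_{i=1}^s\xi_{n+i},\qquad p_n:=\frac{\varepsilon y_n}{|U_n|^2}.
$$
For $q=0$, this means simply $U_n=2^n$. In both cases, $|U_n|\ge2^n$ and
$$
\xi_{n+1}U_{n+1}=2\,\xi_{n+1+s}U_n.\tag{14}
$$

**Step 2: the channel.** Given $\xi$, draw a state $\sigma$. Each state $(n,i)$, with $n\ge1$ and $i\in\{1,2,3\}$, has probability $p_n$. The state $0$ has the remaining probability, which is positive for small $\varepsilon$.

In state $(n,i)$, let $\mathbf Z$ equal $\xi_0$ except for the *active* entries in the table. These entries connect the first antenna of the indicated TX to receiver 1. The labels $J_l$ are used in Step 3.

| State | TX 1 | TX 2 | TX 3 | $(J_1,J_2,J_3)$ |
|---|---|---|---|---|
| $(n,1)$ | $\xi_{n+s}$ | $\xi_{n+2}$ | not active | $(n,n,0)$ |
| $(n,2)$ | $\xi_{n+s}$ | not active | $\xi_{n+3}$ | $(n,0,n)$ |
| $(n,3)$ | $\xi_{n+1}$ | $\xi_{n+2}$ | $\xi_{n+3}$ | $(n+1,n,n)$ |

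The active variables in each row are distinct, and for $q=2$ they are factors of $U_n$. Hence
$$
p_n\le\varepsilon n^24^{-n}\prod_{\xi_m\text{ active}}|\xi_m|^{-q}.
$$
The product cancels the factors $|z|^q$ in the densities of the active variables. There are at most three such variables, with indices at most $n+4$. By (13), every measurable set $A$ satisfies
$$
\mathsf P(\mathbf Z\in A,\ \sigma=(n,i))\le C\varepsilon n^22^{-n}\nu(A),
$$
with $C$ independent of $\varepsilon$ and $A$.

Fix $\varepsilon$ so small that the sum $\nu'$ of these measures is at most $\nu/2$. In state $0$, draw $\mathbf Z$ from the normalization of $\nu-\nu'$. Then $\mathbf Z$ has law $\nu$, so $\mathbf H$ has exactly the prescribed law, with independent entries.

**Step 3: the CSIT.** Set $J_l:=0$ in all cases not listed in the table, and let
$$
S_l:=\big(\xi,\ J_l,\ \mathbf H1\{J_l=0\}\big).
$$
If $q=0$, then $s=0$, and the table shows that $\xi$ and $J_l$ determine $\mathbf H_l$ whenever $J_l\neq0$. Local knowledge is then perfect.

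**Step 4: a continuous functional that vanishes on $\mathcal D_0$.** Let $\mathbf t\in\mathcal D$. On $\{J_l=n\}$ with $n\ge1$, the precoder $\mathbf t_l$ is a function of $\xi$. Multiply its first entry by the deterministic gain of the corresponding active channel entry. Call the result $a_n$, $b_n$, or $c_n$ for $l=1,2,3$, respectively.

In state $(n,i)$, the active entries contribute $W_{n,i}$ to the first component of $\mathbf H\mathbf t$, where
$$
\begin{aligned}
W_{n,1}&=\xi_{n+s}a_n+\xi_{n+2}b_n,\\
W_{n,2}&=\xi_{n+s}a_n+\xi_{n+3}c_n,\\
W_{n,3}&=\xi_{n+1}a_{n+1}+\xi_{n+2}b_n+\xi_{n+3}c_n.
\end{aligned}
$$
All other channel entries are uniformly bounded on $\{\sigma\ne0\}$. Thus $|W_{n,i}|\le\|\mathbf H\mathbf t\|+C\|\mathbf t\|$ in state $(n,i)$, and
$$
\mathsf E\sum_{n,i}p_n|W_{n,i}|^2\le C\|\mathbf t\|_Q^2.
$$
Put $\alpha_n:=\xi_{n+s}a_n/U_n$. By (14),
$$
W_{n,3}-W_{n,1}-W_{n,2}=2U_n(\alpha_{n+1}-\alpha_n).
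$$
Since $|U_n|^{-2}=p_n/(\varepsilon y_n)$, the Cauchy–Schwarz inequality gives
$$
\sum_n\mathsf E|\alpha_{n+1}-\alpha_n|\le\Big(\sum_n\frac3{4\varepsilon y_n}\Big)^{1/2}\Big(\mathsf E\sum_{n,i}p_n|W_{n,i}|^2\Big)^{1/2}\le C\|\mathbf t\|_Q.
$$
We also have
$$
\mathsf E\,|\alpha_1/\xi_{1+s}|^2=\frac{\mathsf E[p_1|a_1|^2]}{\varepsilon y_1}\le C\|\mathbf t\|_Q^2.
$$
As $|\xi_{1+s}|\ge1$, the limit
$$
\lambda(\mathbf t):=\lim_{n\to\infty}\mathsf E\big[\alpha_n/|\xi_{1+s}|\big]
$$
exists and defines a continuous linear functional on $\mathcal D$.

Suppose that $\mathbf t$ is bounded. If $q=2$, then $|\alpha_n|\le C2^{-n}$. If $q=0$, then
$$
\mathsf E|\alpha_n|\le C2^{-n}\mathsf E|\xi_n|\le C2^{-n}\,\mathsf E|Z|/\theta_n\to0.
$$
So $\lambda(\mathbf t)=0$ in both cases, and by continuity $\lambda$ vanishes on $\mathcal D_0$.

**Step 5: a precoder on which the functional is nonzero.** Define $\mathbf d$ by
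$$
a_n=\frac{U_n}{\xi_{n+s}},\qquad b_n=-\frac{U_n}{\xi_{n+2}},\qquad c_n=-\frac{U_n}{\xi_{n+3}}.
$$
Set all other entries to zero, and set $\mathbf d_l=\mathbf 0$ on $\{J_l=0\}$.

By (14), $a_{n+1}=2U_n/\xi_{n+1}$. Hence $\|\mathbf d\|\le C|U_n|/x_n$ in state $(n,i)$, and
$$
\mathsf E\|\mathbf d\|^2\le C\sum_n\frac{y_n}{x_n^2}\le C\sum_n\frac1{x_n}<\infty.
$$
All $W_{n,i}$ vanish, so $\|\mathbf H\mathbf d\|\le C\|\mathbf d\|$ and $\mathbf d\in\mathcal D$. But $\alpha_n=1$ for all $n$, so $\lambda(\mathbf d)=\mathsf E[1/|\xi_{1+s}|]>0$. Thus $\mathbf d\notin\mathcal D_0$, and Lemma 1 completes the proof.

For $q=2$, $L=2$, and $N\ge2$, let the second antenna of TX 2 play the role of TX 3, and put $J_2=n$ in all three states $(n,i)$. All the estimates above remain valid. ∎

### C. Proof of Theorem 2

For $0\le j\le L$, let
$$
\mathcal D^{[j]}:=\{\mathbf d\in\mathcal D:\ \mathbf H_l\mathbf d_l\in L^2\ \ \forall l\le j\}.
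$$
Then $\mathcal D^{[0]}=\mathcal D$, and $\mathcal D^{[L]}\subseteq\mathcal D_0$ by (4). By Lemma 1, it suffices to show that $\mathcal D^{[j]}$ is dense in $\mathcal D^{[j-1]}$. Fix $j$ and $\mathbf d\in\mathcal D^{[j-1]}$. We use a martingale stopping argument on the descriptions of $\mathbf H_j$.

**Construction.** Let $a$ be the level of $S_{j,j}$. Let $\mathsf E_i$ denote conditional expectation given $\Theta_{j,0},\dots,\Theta_{j,i}$ and all the tuples of Assumption 1 with index other than $j$. By independence, $Y_i:=\mathsf E_i\|\mathbf H_j\|^2$ is a function of $\Theta_{j,0},\dots,\Theta_{j,i}$. It is a.s. finite. Since $\Theta_{j,0}$ takes finitely many values, $Y_0\le R_0$ for some constant $R_0$.

For thresholds $R_1,\dots,R_a$, let $A_0$ be the whole sample space, and define
$$
A_i:=A_{i-1}\cap\{Y_i\le R_i\},\qquad\Delta_i:=A_{i-1}\setminus A_i,\qquad
Tf:=1_{A_a}f+\sum_{i=1}^a1_{\Delta_i}\mathsf E_{i-1}f.
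$$
The operator $T$ is defined on integrable functions and preserves $L^2$. Set
$$
\mathbf d_j':=1_{A_a}\mathbf d_j,\qquad\mathbf d_l':=T\mathbf d_l\quad(l\ne j).
$$

**Information constraints.** Clearly $\mathbf d_j'$ is a function of $S_j$. For $l\ne j$, let $b$ be the level of $S_{l,j}$. Then $\mathsf E_{i-1}\mathbf d_l=\mathbf d_l$ for $i>b$. With $b':=\min(a,b)$, we obtain
$$
\mathbf d_l'=1_{A_{b'}}\mathbf d_l+\sum_{i=1}^{b'}1_{\Delta_i}\mathsf E_{i-1}\mathbf d_l.
$$
TX $l$ knows all the events in this formula. By independence of the tuples, $\mathsf E_{i-1}\mathbf d_l$ is a function of $\Theta_{j,0},\dots,\Theta_{j,i-1}$ and $(S_{l,j'})_{j'\ne j}$. Hence $\mathbf d'\in\mathcal T$.

**Integrability.** For $l\ne j$, the matrix $\mathbf H_l$ is among the conditioning variables of every $\mathsf E_i$. So $\mathbf H_l\mathbf d_l'=T(\mathbf H_l\mathbf d_l)$, which is in $L^2$ for $l<j$. Furthermore,
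$$
\mathsf E\|\mathbf H_j\mathbf d_j'\|^2\le\mathsf E[1_{A_a}Y_a\|\mathbf d_j\|^2]\le R_a\mathsf E\|\mathbf d_j\|^2.
$$
Summing over the TXs gives
$$
\mathbf H\mathbf d'=T(\mathbf H\mathbf d)-\sum_{i=1}^a1_{\Delta_i}\mathbf v_i,\qquad\mathbf v_i:=1_{A_{i-1}}\mathsf E_{i-1}[\mathbf H_j\mathbf d_j].
$$
The conditional Cauchy–Schwarz inequality gives $\|\mathbf v_i\|^2\le R_{i-1}\mathsf E_{i-1}\|\mathbf d_j\|^2$. Thus $\mathbf v_i\in L^2$, and $\mathbf d'\in\mathcal D^{[j]}$.

**Approximation.** On $A_a$ we have $\mathbf d'=\mathbf d$. On $\Delta_i$,
$$
\begin{aligned}
\mathbf d_j'-\mathbf d_j&=-\mathbf d_j,\\
\mathbf d_l'-\mathbf d_l&=\mathsf E_{i-1}\mathbf d_l-\mathbf d_l\qquad(l\ne j),\\
\mathbf H(\mathbf d'-\mathbf d)&=\mathsf E_{i-1}[\mathbf H\mathbf d]-\mathbf H\mathbf d-\mathbf v_i.
\end{aligned}
$$
The right-hand sides are square-integrable and do not depend on $R_i,\dots,R_a$. The event $\Delta_i$ depends only on $R_1,\dots,R_i$, and its probability tends to zero as $R_i\to\infty$. Choosing $R_1,\dots,R_a$ sufficiently large, in this order, makes $\|\mathbf d'-\mathbf d\|_Q$ arbitrarily small. ∎
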